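\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rB}{\mathrm{B}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\begin{center}
{\bf \Large Embedded defect states of homogenized graphs\\\vspace{5pt}by means of step functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
We give a short proof of the theorem of Cherednichenko and Shipman that a spectrally embedded defect state of a homogenized bilayer medium persists, at the same frequency, on the underlying high-contrast metric graph.
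Lattice functions are regarded as step functions, so that the defect remains a multiplication operator.
Taylor's formula and Poincar\'e's inequality then compare the discrete and continuum problems with an $O(\eps)$ error, for any Lipschitz defect profile.
The effective coefficients are read off from a balance of fluxes.
For a degenerate state, convergence holds for the eigenspace, and an example shows that it can fail for a prescribed member of that space.
}}

\vspace{3ex}
\hrule
\vspace{1.1ex}

\section{Introduction}

A local defect can trap a wave at a frequency at which the medium around it transmits waves; the trapped field is called a bound state in the continuum (BIC). Cherednichenko and Shipman \cite{CS} construct such states in a dispersive medium obtained by homogenizing two coupled periodic metric graphs, and they transfer them back to the graphs. This paper gives a simpler proof of their main result, \cite[Theorem~2]{CS}, which can be described as follows.

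\begin{theorem*}[Informal statement of Theorem\,\ref{thm:main} in \S\ref{sec:statement}]
Suppose that the homogenized bilayer medium has a defect state at a frequency lying in a gap of one of its two channels and in a band of the other. If the period $\eps$ is small, then an $O(\eps)$ change of the defect strength gives the metric graph a BIC at exactly that frequency, within $O(\eps)$ of a defect state of the homogenized medium.
\end{theorem*}

The model and the framework are those of \cite{CS}. The symmetry between the layers separates two channels, as in earlier work of Shipman \cite{Shipman}. Eliminating the edge fields leaves a difference equation in each channel, and at fixed frequency the defect strengths are determined by the eigenvalues of a compact operator of Birman--Schwinger type. The difficulty is to compare this operator with its continuum counterpart.

In \cite[\S6]{CS} the comparison is made through band-limited interpolation. The resolvent symbols are estimated in five frequency ranges, and the dimension is raised by telescoping. Interpolation does not commute with multiplication by the defect profile, so the profile is treated as a periodized convolution, by Poisson summation and separate estimates of the aliasing terms. The norm-resolvent theorems of Nakamura and Tadano \cite{NT} and of Cornean, Garde and Jensen \cite{CGJ}, which cover wider classes of potentials and symbols, also rest on symbol and aliasing estimates. Exner, Nakamura and Tadano \cite{ENT} apply the first of these to lattice quantum graphs without contrast.

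We avoid these estimates by inserting the lattice solution, as a step function, into the continuum equation. The residual is a singular distribution, but Taylor's formula exhibits it as a sum of second derivatives of functions that are small in $L^2$. The continuum resolvent absorbs two derivatives, and so the whole comparison comes down to the single identity (\ref{key}), in every dimension. Band-limited interpolation appears only afterwards, to express the conclusion in the terms of \cite{CS}. A second simplification is that a balance of fluxes replaces the Schur-complement expansions of \cite[Appendix~A]{CS}.

The tools are classical. Cell averages were used to compare differential and difference eigenvalues by Weinberger \cite{Weinberger}. Second differences are routinely written as derivatives of Steklov averages in the theory of difference schemes; see Jovanovi\'c and S\"uli \cite{JS}. Schmidt and Umeda \cite{SU} advocate the step-function embedding and use it to prove strong resolvent convergence of discrete Dirac operators. The passage from a norm estimate to eigenspaces is the usual one \cite{Kato,Osborn}. We assume no result of \cite{CS} and no discrete-to-continuum convergence theorem.

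Section~\ref{sec:graph} describes the graph, Section~\ref{sec:reduction} reduces it to a lattice, and Section~\ref{sec:results} states the theorem. Section~\ref{sec:convergence} contains the comparison, and Section~\ref{sec:BIC} completes the proof. The appendices are not needed for it. Appendix~\ref{sec:degenerate} shows why degenerate states must be treated as an eigenspace, and Appendix~\ref{sec:norm} recovers the operator-norm estimate of \cite{CS}. In outline, the argument runs as follows.
\begin{itemize}
\item Each edge has a conductance and a mass. In the limit, the conductances of a compound edge combine in series and its masses add.
\item In the gapped channel, the lattice defect operator, acting on step functions, is $O(\eps)$-close to the continuum one. Its eigenvalues supply the defect strengths for the graph.
\item In the other channel, lattice plane waves supply an interval of continuous spectrum around the eigenvalue.
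\end{itemize}

\section{Bilayer metric graph and its spectrum}\label{sec:graph}

\subsection{Periodic graph with a local defect}

Fix $d\geq1$, $\ell>0$, $\alpha\in\RR$ and a real Lipschitz function $\Psi$ of compact support in $\RR^d$. (In \cite[\S6]{CS}, $\Psi$ is infinitely differentiable.) On an edge $e$ the operator acts by $w\mapsto-a_ew''$, with $a_e=\ell^2$ if $e$ is {\em stiff} and $a_e=(\eps\ell)^2$ if $e$ is {\em soft}. The {\em flux} of $w$ from an endpoint into $e$ is $a_e$ times the derivative of $w$ directed into~$e$.

A {\em compound edge} is a chain of three stiff edges, with a soft edge in parallel with the middle one. All four have length $\eps\ell$. A {\em layer} is a copy of $\eps\ZZ^d$ in which nearest neighbors are joined by compound edges. The graph $\Gamma_\eps$ consists of two layers whose corresponding lattice vertices are joined by soft {\em connecting edges} of length~$2\eps\ell$.

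We require functions on $\Gamma_\eps$ to be continuous. At the two inner vertices of each compound edge the fluxes must sum to zero, and at the vertex $v$ of either layer that corresponds to $\eps n$ they must sum to
\begin{equation}\label{Robin}
  \eps\big(\alpha+\mu\Psi(\eps n)\big)\,w(v),
\end{equation}
in which $\mu\in\RR$ is the defect strength. Imposed on $\bigoplus_eH^2(e)$, these conditions define a self-adjoint operator $H_\eps(\mu)$ in $L^2(\Gamma_\eps)$, and $H_\eps(0)$ is periodic. A {\em solution} of $(H_\eps(\mu)-z)w=0$ is a function that satisfies the edge equations and the vertex conditions. A {\em bound state} is a nonzero square-integrable solution. If $w^1$ and $w^2$ are the values of $w$ at the lattice vertices of the two layers, we put
\begin{equation*}
  \bar w=(\bar w_\rN,\bar w_\rD)=2^{-1/2}\,(w^1+w^2,\;w^1-w^2).
\end{equation*}
The even and odd channels are named for the Neumann and Dirichlet conditions that they satisfy at the midpoints of the connecting edges.

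\subsection{Standard spectral facts}

We use three standard results.
\begin{itemize}
\item[(F1)] The periodic operator $H_\eps(0)$ has no singular continuous spectrum, and its spectrum contains every $z$ for which $(H_\eps(0)-z)w=0$ has a nonzero Bloch solution with real wavevector \cite[Ch.\,4]{BK}. (Rescaling the edges removes the constants $a_e$.)
\item[(F2)] Self-adjoint operators whose resolvents differ by an operator of finite rank have the same absolutely continuous spectrum \cite[Theorem~XI.9]{RS}. This applies to $H_\eps(\mu)$ and $H_\eps(0)$, which differ in finitely many vertex conditions.
\item[(F3)] If $W$ is real, bounded and compactly supported, then $-\Delta+W$ has no positive eigenvalue in $L^2(\RR^d)$; see \cite{Kato1959} and \cite[\S XIII.13]{RS}.
\end{itemize}

\section{Reduction to a lattice equation}\label{sec:reduction}

The effective potentials of the two channels $\rB\in\{\rN,\rD\}$ are
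\begin{equation}\label{V}
  V_\rB(k,0)=9dk^2+6dk\tan\frac k2+\frac3\ell\big(m_\rB(k)-\alpha\big),
  \qquad m_\rN(k)=\ell k\tan k,\quad m_\rD(k)=-\ell k\cot k.
\end{equation}
These are the functions $V_{\mathrm f,\rB}(k,0)$ of \cite{CS}. Fix a real $k$ at which both are finite, that is, $k$ is not a nonzero multiple of $\pi/2$. Removable singularities are always filled in. The lattice Laplacian is
\begin{equation}\label{Deltaeps}
  \Delta_\eps f(x)=\eps^{-2}\sum_{j=1}^d\big(f(x+\eps e_j)-2f(x)+f(x-\eps e_j)\big).
\end{equation}

\begin{lemma}\label{lem:reduction}
There are real functions $c(\kappa,\eps)$ and $V_\rB(\kappa,\eps)$, analytic in $(\kappa^2,\eps^2)$ on a neighborhood of $(k^2,0)$ in $\RR^2$, with $c(\kappa,0)=1/3$ and $V_\rB(\kappa,0)$ given by (\ref{V}), that have the following property. In this neighborhood, for $\eps>0$ and any $\mu$, the map $w\mapsto\bar w$ is a bijection from the solutions of $(H_\eps(\mu)-\kappa^2)w=0$ onto the solutions of
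\begin{equation}\label{lattice}
  \Big(-\Delta_\eps-V_\rB(\kappa,\eps)+\frac{\mu}{\ell\,c(\kappa,\eps)}\Psi\Big)\bar w_\rB=0
  \quad\text{on }\eps\ZZ^d,\qquad \rB\in\{\rN,\rD\}.
\end{equation}
Moreover, $w$ is square integrable if and only if $\bar w$ is square summable.
\end{lemma}

\begin{proof}
Solve the equation on an edge $e$ of length $\eps\ell$ with end values $p$ and $q$. The flux from the end with value $p$ is $\ell\kappa(q-p\cos\eps\kappa)/\sin\eps\kappa$ if $e$ is stiff and $\eps\ell\kappa(q-p\cos\kappa)/\sin\kappa$ if $e$ is soft. Both have the form
\begin{equation}\label{flux}
  \frac\ell\eps\big[c_e\,(q-p)+\eps^2\rho_e\,p\big],
  \qquad
  (c_e,\rho_e)=
  \begin{cases}
    \big(\eps\kappa/\sin\eps\kappa,\;\eps^{-1}\kappa\tan(\eps\kappa/2)\big), & e\text{ stiff},\\
    \big(\eps^2\kappa/\sin\kappa,\;\kappa\tan(\kappa/2)\big), & e\text{ soft}.
  \end{cases}
\end{equation}
The ``conductance'' $c_e$ and the ``mass'' $\rho_e$ are analytic in $(\kappa^2,\eps^2)$. At $\eps=0$ the pair equals $(1,\kappa^2/2)$ for a stiff edge and $(0,\kappa\tan(\kappa/2))$ for a soft one.

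Now give a compound edge the end values $p$ and $q$. The flux conditions at its inner vertices, multiplied by $\eps/\ell$, are two linear equations for the two inner values. At $\eps=0$ they say that the four values along the chain are in arithmetic progression. Hence they are uniquely solvable near $(k^2,0)$, analytically in $(\kappa^2,\eps^2)$, and the inner value next to $p$ is $(2p+q)/3+O(\eps^2)$. By linearity and symmetry, the flux into the compound edge from either end again has the form (\ref{flux}), with certain coefficients $c$ and $\rho$.

Taking $(p,q)=(0,1)$ shows that $c$ is analytic and $c=1/3+O(\eps^2)$. Next take $p=q=1$, and add the fluxes at both ends of all four edges. Grouped by vertices, the sum is $2\ell\eps\rho$. Grouped by edges, the conductance terms cancel and leave $\ell\eps\sum_e\rho_es_e$, where $s_e=2+O(\eps^2)$ is the sum of the end values on~$e$. Thus $\rho$ is analytic and
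\begin{equation*}
  \rho=\tfrac32\kappa^2+\kappa\tan(\kappa/2)+O(\eps^2).
\end{equation*}

The flux into a connecting edge is $\eps\ell\kappa(q-p\cos2\kappa)/\sin2\kappa$, which is $\eps m_\rN p$ when $q=p$ and $\eps m_\rD p$ when $q=-p$. Adding and subtracting the conditions (\ref{Robin}) on the two layers therefore gives
\begin{equation*}
  \ell c\,\Delta_\eps\bar w_\rB+(2d\ell\rho+m_\rB)\,\bar w_\rB=(\alpha+\mu\Psi)\,\bar w_\rB .
\end{equation*}
This is (\ref{lattice}) with $V_\rB=(2d\ell\rho+m_\rB-\alpha)/(\ell c)$, which reduces to (\ref{V}) at $\eps=0$. Finally, on each compound or connecting edge the solution is a fixed injective linear function of the two end values. This gives the bijection and the last assertion.
\end{proof}

\section{Homogenization result}\label{sec:results}

\subsection{The continuum system and the meaning of convergence}

In even and odd components $u=(u_\rN,u_\rD)$, the homogenized system of \cite[\S5.2]{CS} is
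\begin{equation}\label{system}
  \Big(-\Delta-V_\rB(k,0)+\frac{3\mu}{\ell}\Psi\Big)u_\rB=0\quad\text{in }\RR^d,\qquad \rB\in\{\rN,\rD\}.
\end{equation}

Let $Q=[-\frac12,\frac12)^d$, and let $X_\eps\subset L^2(\RR^d)$ consist of the functions that are constant on each cell $\eps(n+Q)$, $n\in\ZZ^d$. {\em We identify $\ell^2(\eps\ZZ^d)$ with $X_\eps$.} For a continuous function $g$, we write $g^\flat$ for the step function that agrees with $g$ on $\eps\ZZ^d$. Unmarked norms are $L^2$ norms over $\RR^d$ or the associated operator norms.

In \cite{CS}, convergence of graph states means convergence of the band-limited interpolants of their lattice values. Call $g\in L^2(\RR^d)$ {\em band-limited} if its Fourier transform vanishes outside $\eps^{-1}[-\pi,\pi]^d$. By Parseval's theorem for Fourier series, $g\mapsto g^\flat$ is a unitary map from the band-limited functions onto $X_\eps$. Its inverse is the interpolation operator $J_\eps$. We prove convergence both with and without~$J_\eps$.

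\subsection{What is proved}\label{sec:statement}

\begin{theorem}[Persistence of embedded defect states]\label{thm:main}
Suppose that $V_\rN(k,0)V_\rD(k,0)<0$ and that, for some real $\mu$, the space $E$ of square-integrable solutions of (\ref{system}) is nonzero. Then $r=\dim E$ is finite, and there are $\eps',C>0$ and an open interval $I\ni k^2$ such that the following hold for $0<\eps<\eps'$.
\begin{itemize}
\item[(i)] There are real numbers $\mu_1(\eps),\dots,\mu_r(\eps)$ with $|\mu_i(\eps)-\mu|\leq C\eps$, and linearly independent functions $w_{1,\eps},\dots,w_{r,\eps}$, such that $w_{i,\eps}$ is a bound state of $H_\eps(\mu_i(\eps))$ with eigenvalue $k^2$.
\item[(ii)] There is a linear bijection $u\mapsto u_\eps$ from $E$ onto the span of these bound states such that
\begin{equation*}
  \|\bar u_\eps-u\|+\|J_\eps\bar u_\eps-u\|\leq C\eps\|u\|.
\end{equation*}
\item[(iii)] The eigenvalue is embedded: $I$ lies in the absolutely continuous spectrum of each $H_\eps(\mu_i(\eps))$.
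\end{itemize}
\end{theorem}

This is \cite[Theorem~2]{CS} with rates; there $\mu$ is written as $-\ell/(3\lambda)$. If $r=1$ and $u\neq0$, then $u_\eps$ is itself a BIC at the strength $\mu(\eps)=\mu_1(\eps)$, and it converges to $u$. For any $r$, each BIC $w_{i,\eps}$, normalized by $\|\bar w_{i,\eps}\|=1$, is within $O(\eps)$ of $E$. Hence every sequence $\eps\to0$ has a subsequence along which it converges to a nonzero solution of (\ref{system}).

For $r>1$, part (ii) is the convergence of eigenspaces that underlies the theorem in \cite[Corollary~6]{CS}; compare \cite[Corollary~2.2]{ENT}. The wording of \cite[Theorem~2]{CS} can also be read as saying that every prescribed nonzero $u\in E$ is a limit of bound states with a single strength $\mu(\eps)$. For $r>1$ that statement is false in general, as Proposition~\ref{prop:degenerate} shows.

\section{Convergence of the defect operators}\label{sec:convergence}

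From now on $\rB$ is the gapped channel, $\eps$ is small, and $C$ denotes constants independent of $\eps$. Put $a=-V_\rB(k,0)>0$ and $a_\eps=-V_\rB(k,\eps)$. By Lemma~\ref{lem:reduction}, $a_\eps=a+O(\eps^2)$.

\subsection{Comparison through step functions}

Let $L=-\Delta+a$. Its inverse $R$ is the Fourier multiplier $(|\xi|^2+a)^{-1}$, which acts on all tempered distributions and satisfies $\|R\,\partial_j^2\|\leq1$. Formula (\ref{Deltaeps}) defines $\Delta_\eps$ on $L^2(\RR^d)$, and on $X_\eps$ it is the lattice Laplacian. With $D_jf=\eps^{-1}(f(\cdot+\eps e_j)-f)$, the operator $L_\eps=-\Delta_\eps+a_\eps$ satisfies
\begin{equation}\label{energy}
  (L_\eps f,f)=\sum_j\|D_jf\|^2+a_\eps\|f\|^2,
\end{equation}
so it is invertible on $X_\eps$. Let $P$ be the orthogonal projection onto $X_\eps$, which averages over each cell and commutes with $\Psi^\flat$. The defect operators in $L^2(\RR^d)$ are
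\begin{equation*}
  K=R\,\Psi,\qquad K_\eps=L_\eps^{-1}P\,\Psi^\flat .
\end{equation*}
The second has finite rank. The first is compact, because its adjoint $\Psi R$ is compact by Rellich's theorem.

\begin{lemma}\label{lem:main}
$\|K_\eps-K\|\leq C\eps$.
\end{lemma}

\begin{proof}
Let $\|F\|=1$ and $f=K_\eps F$, so that $f\in X_\eps$ and $L_\eps f=P\Psi^\flat F$. By (\ref{energy}), $\|f\|$ and $\|D_jf\|$ are at most $C$. Taylor's formula with integral remainder states that
\begin{equation*}
  \Delta_\eps=\sum_j\partial_j^2\,T_j,\qquad T_jg=\int_{-1}^1(1-|s|)\,g(\cdot+s\eps e_j)\,ds,
\end{equation*}
on Schwartz functions, and hence by duality on tempered distributions. Applying $R$ to the equation $Lf=L_\eps f+(a-a_\eps)f+(\Delta_\eps-\Delta)f$ and subtracting $KF$, we obtain
\begin{equation}\label{key}
  (K_\eps-K)F=R(\Psi^\flat-\Psi)F+(a-a_\eps)Rf+R(P-1)\Psi^\flat F+\sum_jR\,\partial_j^2\,(T_jf-f).
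\end{equation}

The first two terms are $O(\eps)$, since $\Psi$ is Lipschitz and $a-a_\eps=O(\eps^2)$. For the third, Poincar\'e's inequality on each cell gives $\|(P-1)g\|\leq C\eps\|\nabla g\|$, so $\|R(P-1)\|=\|(P-1)R\|\leq C\eps$. For the last, let $|s|\leq1$. The function $f(\cdot+s\eps e_j)-f$ equals the jump of $f$ to the adjacent cell on a fraction $|s|$ of each cell, and it vanishes elsewhere. Its norm is therefore $|s|^{1/2}\eps\|D_jf\|$. Since $T_j$ is an average of these translations, $\|T_jf-f\|\leq\eps\|D_jf\|\leq C\eps$.
\end{proof}

\subsection{Passage to the band-limited interpolant}

\begin{lemma}\label{lem:J}
If $f\in X_\eps$ and $u\in H^1(\RR^d)$, then $\|J_\eps f-u\|$ and $\|f-u\|$ differ by at most $C\eps\|\nabla u\|$.
\end{lemma}

\begin{proof}
Let $g$ be the orthogonal projection of $u$ onto the band-limited functions, so that $\|u-g\|\leq\eps\|\nabla u\|$. Each function $g(\cdot+\eps s)-g$ is band-limited, and so sampling preserves its norm. Thus
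\begin{equation*}
  \|g-g^\flat\|^2=\int_Q\eps^d\sum_n|g(\eps n+\eps s)-g(\eps n)|^2\,ds=\int_Q\|g(\cdot+\eps s)-g\|^2\,ds\leq d\,\eps^2\|\nabla u\|^2 .
\end{equation*}
Hence $g$ and $g^\flat$ are both within $C\eps\|\nabla u\|$ of $u$, while $\|J_\eps f-g\|=\|f-g^\flat\|$.
\end{proof}

\section{Embedded defect states on the bilayer graph}\label{sec:BIC}

This section proves Theorem~\ref{thm:main}. Let $\rB'$ denote the propagating channel, in which $V_{\rB'}(k,0)>0$.

\subsection{Bound states in the gapped channel}

By (F3), the $\rB'$-component of every $u\in E$ vanishes, and we identify $u$ with its $\rB$-component. Since $L$ is injective, $\mu\neq0$. Thus $E=\ker(K-\lambda)$ with $\lambda=-\ell/(3\mu)$, and $r<\infty$ because $K$ is compact.

On their ranges, $K$ and $K_\eps$ are symmetric with respect to the inner products $(Lf,g)$ and $(L_\eps f,g)$, respectively, because there $(LKf,g)=(\Psi f,g)$ and $(L_\eps K_\eps f,g)=(\Psi^\flat f,g)$. Generalized eigenvectors for nonzero eigenvalues lie in these ranges. The nonzero eigenvalues of both operators are therefore real and have no Jordan blocks.

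Choose a closed disc centered at $\lambda$ that contains neither $0$ nor any other eigenvalue of $K$, and let $\gamma$ be its boundary. By Lemma~\ref{lem:main} and the Neumann series, the Riesz projections
\begin{equation*}
  \Pi=\frac1{2\pi i}\oint_\gamma(\zeta-K)^{-1}d\zeta,\qquad
  \Pi_\eps=\frac1{2\pi i}\oint_\gamma(\zeta-K_\eps)^{-1}d\zeta
\end{equation*}
satisfy $\|\Pi_\eps-\Pi\|\leq C\eps<1$. Each is then injective on the range of the other, so $\Pi_\eps$ maps $E=\ran\Pi$ bijectively onto $\ran\Pi_\eps$. The latter space has a basis $f_1,\dots,f_r\in X_\eps$ with $K_\eps f_i=\lambda_if_i$ and $\lambda_i$ real. From
\begin{equation*}
  (\lambda_i-\lambda)\,\Pi f_i=\Pi(K_\eps-K)f_i,\qquad \|\Pi f_i\|\geq(1-C\eps)\|f_i\|,
\end{equation*}
we get $|\lambda_i-\lambda|\leq C\eps$. Set
\begin{equation*}
  \mu_i(\eps)=-\ell\,c(k,\eps)/\lambda_i=\mu+O(\eps).
\end{equation*}
The equation $L_\eps f_i=\lambda_i^{-1}\Psi^\flat f_i$ is the $\rB$-equation of (\ref{lattice}) at this strength, with $\kappa=k$. By Lemma~\ref{lem:reduction}, the pair with $\rB$-component $f_i$ and $\rB'$-component $0$ extends to a bound state $w_{i,\eps}$. This proves~(i).

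For $u\in E$, write $\Pi_\eps u=\sum_i\beta_if_i$ and put $u_\eps=\sum_i\beta_iw_{i,\eps}$. Then
\begin{equation*}
  \|\bar u_\eps-u\|=\|(\Pi_\eps-\Pi)u\|\leq C\eps\|u\|.
\end{equation*}
Since $u=\lambda^{-1}R\Psi u$, we have $\|\nabla u\|\leq C\|u\|$, and Lemma~\ref{lem:J} completes the proof of~(ii).

\subsection{Continuous spectrum from the propagating channel}

By continuity, we can choose $I$ and $\eps'$ so that Lemma~\ref{lem:reduction} applies and $0<\eps^2V_{\rB'}(\kappa,\eps)<4$ whenever $\kappa^2\in I$ and $0<\eps<\eps'$. Take a real $\theta$ with $2-2\cos\theta=\eps^2V_{\rB'}(\kappa,\eps)$. The pair $\bar w_{\rB'}(\eps n)=e^{i\theta n_1}$, $\bar w_\rB=0$ solves (\ref{lattice}) at zero defect strength, so it extends to a Bloch solution on the graph. By (F1), $I$ lies in the spectrum of $H_\eps(0)$.

The lattice Laplacian has no square-summable eigenfunctions, since the level sets of its symbol have measure zero. By Lemma~\ref{lem:reduction}, the open interval $I$ thus contains no eigenvalue of $H_\eps(0)$. It therefore lies in the absolutely continuous spectrum of $H_\eps(0)$ by (F1), and in that of each $H_\eps(\mu_i(\eps))$ by (F2). This proves (iii) and Theorem~\ref{thm:main}.\qed

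\appendix

\section{Degenerate defect states}\label{sec:degenerate}

It is familiar that a square lattice can split a multiple eigenvalue of an isotropic problem. We verify that this happens here, so that the span in Theorem~\ref{thm:main}(ii) cannot be dispensed with.

\begin{proposition}\label{prop:degenerate}
Let $d=2$ and $V_\rN(k,0)V_\rD(k,0)<0$, and let $\Psi\in C_0^\infty(\RR^2)$ be radial, nonnegative and nonzero. For a suitable $\mu$, there is a nonzero $u\in E$ that is not a limit of bound states of $H_\eps(\mu(\eps))$ with eigenvalue $k^2$, for any choice of real numbers $\mu(\eps)$.
\end{proposition}

The sign condition can always be met by choosing $\alpha$, because $V_\rN(k,0)-V_\rD(k,0)=6k/\sin2k\neq0$. By Lemma~\ref{lem:J}, it does not matter whether the limit is taken with or without $J_\eps$.

\begin{proof}
The compact nonnegative operator $\Psi^{1/2}R\Psi^{1/2}$ commutes with rotations and reflections. It therefore preserves the space of functions $\phi(|x|)\cos2\theta$, where $\theta$ is the polar angle, and it is nonzero there because $R>0$. So it has an eigenvalue $\lambda>0$ in this space, and applying $R\Psi^{1/2}$ to the eigenfunction gives a nonzero element $\phi(|x|)\cos2\theta$ of $E=\ker(K-\lambda)$. By rotation, $E$ contains
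\begin{equation*}
  u=\phi(|x|)\cos(2\theta-\pi/4),\qquad \tilde u=\phi(|x|)\cos(2\theta+\pi/4).
\end{equation*}
The product of the angular factors is $\frac12\cos4\theta$, so $(\tilde u,u)=(\Psi\tilde u,u)=0$.

If $u$ were a limit of bound states, Lemma~\ref{lem:reduction} would give real $t_\eps$ and $f_\eps\in X_\eps$ with $L_\eps f_\eps=t_\eps\Psi^\flat f_\eps$ and $f_\eps\to u$. Put $t=1/\lambda$. Every $v\in E$ is smooth by elliptic regularity, and so $v=tR\Psi v$ is a Schwartz function. Taylor expansion gives, in $L^2$,
\begin{equation*}
  L_\eps v^\flat=t\,\Psi^\flat v^\flat+(a_\eps-a)v^\flat-\frac{\eps^2}{12}\big(\partial_1^4v+\partial_2^4v\big)^\flat+O(\eps^4).
\end{equation*}
Pairing with $f_\eps$ and using the symmetry of $L_\eps$, we find
\begin{equation*}
  (t_\eps-t)\big[(\Psi v,u)+o(1)\big]=(a_\eps-a)(v,u)-\frac{\eps^2}{12}\big(\partial_1^4v+\partial_2^4v,\,u\big)+o(\eps^2).
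\end{equation*}
Since $(\Psi u,u)=\lambda(Lu,u)>0$, the choice $v=u$ gives $t_\eps-t=O(\eps^2)$. The choice $v=\tilde u$ then gives $(\partial_1^4\tilde u+\partial_2^4\tilde u,u)=0$.

On the other hand, the Fourier transforms of $u$ and $\tilde u$ retain their angular factors and share a nonzero radial factor $h$. In polar coordinates $(s,\theta)$ for $\xi$, one has $\xi_1^4+\xi_2^4=s^4(3+\cos4\theta)/4$, and therefore
\begin{equation*}
  \big(\partial_1^4\tilde u+\partial_2^4\tilde u,\,u\big)
  =\int_0^\infty|h(s)|^2s^5\,ds\int_0^{2\pi}\frac{(3+\cos4\theta)\cos4\theta}{8}\,d\theta
  =\frac\pi8\int_0^\infty|h(s)|^2s^5\,ds>0.
\end{equation*}
This is a contradiction.
\end{proof}

\section{The norm estimate for the interpolated operators}\label{sec:norm}

Extend $J_\eps$ by zero on $X_\eps^\perp$. Up to conjugation by the Fourier transform and the factor $(2\pi)^{d/2}$, the operators $A_\eps$ and $A_0$ of \cite[Theorem~5]{CS} are $J_\eps K_\eps^*J_\eps^*$ and $K^*=\Psi R$. Both $K$ and $K^*$ are bounded from $L^2$ to $H^1$, and both $K_\eps$ and $K_\eps^*$ take values in $X_\eps$. Lemmas~\ref{lem:main} and~\ref{lem:J} thus give $J_\eps K_\eps=K+O(\eps)$ and $J_\eps K_\eps^*=K^*+O(\eps)=K_\eps^*+O(\eps)$ in operator norm. Consequently
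\begin{equation*}
  J_\eps K_\eps^*J_\eps^*=K_\eps^*J_\eps^*+O(\eps)=(J_\eps K_\eps)^*+O(\eps)=K^*+O(\eps),
\end{equation*}
which is the estimate $\|A_\eps-A_0\|\leq C\eps$ of that theorem, now for Lipschitz $\Psi$.

\end{document}
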